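\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\C}[1]{\mathcal #1}
\newcommand{\om}{\omega}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title{Symplectic configurations in optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gal and K\k{e}dra proved that a symplectic fibration has an integral closed
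connection form if and only if its fibers embed symplectically, as a family,
into some complex projective space. We find the dimension that is needed.
If the fiber has dimension $2n$ and the base has dimension $b$, then
$\cp^{2n+\lfloor b/2\rfloor+1}$ suffices, and this is optimal for all $n$
and $b$. For forms with arbitrary periods we determine exactly which products
of projective spaces suffice.

In the first dimension where the statement fails, one characteristic number is
the complete obstruction over closed oriented bases of positive even
dimension. The proof uses a Whitney trick for families of symplectic
immersions. We also answer a question of Gal and K\k{e}dra about integral lifts
of the symplectic class.
\end{abstract}

\maketitle
{\setcounter{tocdepth}1\tableofcontents}

\section{Motivation}

A symplectic fibration $(M,\om)\to E\to B$ is a {\em $W$-configuration} if some
map from $E$ to the symplectic manifold $W$ embeds every fiber symplectically.
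This notion is due to Gal and K\k{e}dra. Their main theorem
\cite[Theorem 2.16]{GK} assumes that $\om$ is integral and says that three
properties of $E$ are equivalent: having an integral closed connection form,
being a configuration in $\cp^N$ for some $N$, and having a lift of the
structure group to a gauge extension of the symplectomorphism group. It gives
no bound on $N$.

Over a point the problem goes back to Gromov and Tischler \cite{Ti}, and
Gromov's h-principle gives $N=2n+1$, where $\dim M=2n$
\cite[Section 3.4.2]{Gr}. The results for families that we know of concern
infinite codimension. The homotopy type of the space of symplectic embeddings
into $\cp^\infty$ is found in \cite[Theorem 3.2]{GK}. Ara\'ujo and Granja
\cite{AG} extended this to other increasing unions of symplectic manifolds,
including products of copies of $\cp^\infty$ with real weights. For arbitrary
$\om$, McDuff \cite{McD} characterized the fibrations with a closed connection
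form by a reduction of the structure group.

We prove the theorem of Gal and K\k{e}dra for arbitrary periods and with the
optimal target. Let $k=\lfloor\frac12\dim B\rfloor$. If the periods lie in a
group of rank $r$, the target is a product
$\cp^{N_1}\times\dots\times\cp^{N_r}$, and the equivalence holds for all
fibrations of the given dimensions precisely when
\begin{equation}\label{E:range}
N_i\ge n+k\ \text{ for all } i\qquad\text{and}\qquad
N_1+\dots+N_r\ge 2n+k+1
\end{equation}
(Theorems \ref{T:main} and \ref{T:sharp}). For integral forms this reads
$N\ge 2n+k+1$. Over a closed oriented base of dimension $2k>0$ we also decide
which fibrations are configurations in $\cp^{2n+k}$
(Theorem \ref{T:critical}). Finally, we strengthen the second main theorem of
\cite{GK} and settle the question left open in \cite[Remark 2.19]{GK}.

The sufficiency of \eqref{E:range} comes from Gromov's h-principle for
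immersions and general position. The critical dimension needs more. There we
cancel double points in a family while keeping the induced form fixed. The
scheme is Whitney's \cite{Wh}; for smooth families see Dax \cite{Dax} and
Hatcher--Quinn \cite{HQ}. Moving submanifolds by Hamiltonian flows is a standard
device of \cite[Section 3.4]{Gr}. We do not use the parametric h-principle for
symplectic embeddings, for which both \cite{GK} and \cite{AG} note the lack of a
published proof.

We give no criterion below the critical dimension. Also, as in
\cite[Theorem 2.16]{GK}, our statements control the class of the induced
connection form and not the form itself.

\subsection*{Organization of the paper}
Section \ref{S:intro} states the results and contains the short proofs.
Section \ref{S:top} treats the stable range, and Section \ref{S:geo} the Whitney
trick. In Section \ref{S:char} we compute the obstruction and prove optimality.
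Section \ref{S:hol} is about the holonomy group.

\section{Preliminaries and statements of results}\label{S:intro}

\subsection{Symplectic configurations}
Throughout, $(M,\om)$ is closed, connected and of dimension $2n\ge2$, and
$(W,\om_W)$ is a connected symplectic manifold without boundary. We write
$\pi\colon E\to B$ for a smooth symplectic fibration with fiber $M$ over a
connected manifold of dimension $b$. Its vertical tangent bundle is $T^vE$, and
its fiberwise form is again called $\om$. We put
$$q=\dim W-4n,\qquad k=\lfloor b/2\rfloor .$$
A {\em configuration map} is a smooth map $f\colon E\to W$ that embeds each
fiber and pulls $\om_W$ back to $\om$ on it. A {\em closed connection form} is a
closed two-form on $E$ that equals $\om$ on the fibers. The standard form
$\om_N$ on $\cp^N$ represents the generator $h$ of $H^2(\cp^N;\Z)$.

\subsection{The space of symplectic embeddings}
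Let $\Symp(M,W)$ be the space of symplectic embeddings, and $\Map_\om(M,W)$ the
space of continuous maps with $f^*[\om_W]=[\om]$. Relative homotopy groups of
an inclusion are those of its mapping cylinder.

\begin{theorem}\label{T:conn}
Suppose that $q\ge 2$.
\begin{enumerate}
\item The inclusion $\Symp(M,W)\to\Map_\om(M,W)$ is $(q-1)$-connected.
\item For every base point, counting double points defines an epimorphism
$$\pi_q\big(\Map_\om(M,W),\Symp(M,W)\big)\to\Z .$$
It is an isomorphism if $W$ is simply connected.
\end{enumerate}
\end{theorem}

Thus (1) is sharp for every $M$ and $W$ for which these spaces are nonempty. The
two parts are proved in Sections \ref{SS:conn1} and \ref{SS:conn2}.

\begin{corollary}\label{C:any}
Let $f\colon E\to W$ be a continuous map such that $f^*[\om_W]$ restricts to
$[\om]$ on a fiber. If $\dim W>4n+b$ then $f$ is homotopic to a configuration
map.
\end{corollary}

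\begin{proof}
The map $f$ is a section of the bundle associated to $E$ with fiber
$\Map_\om(M,W)$. As $b\le q-1$, Theorem \ref{T:conn}(1) deforms it, cell by
cell, to a section of the bundle with fiber $\Symp(M,W)$. This section is made
smooth by Lemma \ref{L:moser}.
\end{proof}

Let $\om$ be integral and let $\tau\in H^2(M;\Z)$ lift $[\om]$. Denote by
$\mathfrak B_N$ the space of symplectic embeddings $f\colon M\to\cp^N$ with
$f^*h=\tau$, divided by the group of symplectomorphisms that fix $\tau$. Then
$\mathfrak B_\infty$ is the universal configuration space of \cite{GK}.

\begin{corollary}
For $N\ge2n+1$ the inclusion $\mathfrak B_N\to\mathfrak B_\infty$ is
$(2N-4n-1)$-connected, and
$\pi_{2N-4n}(\mathfrak B_\infty,\mathfrak B_N)\cong\Z$.
\end{corollary}

\begin{proof}
The relative groups are those of the two embedding spaces. The inclusion
$\Symp(M,\cp^\infty)\to\Map_\om(M,\cp^\infty)$ is a weak equivalence
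\cite[Theorem 3.2]{GK}, and $\Map(M,\cp^N)\to\Map(M,\cp^\infty)$ is
$(2N-2n+1)$-connected. Now apply Theorem \ref{T:conn}.
\end{proof}

\subsection{The critical dimension}
Suppose that $B$ is closed and oriented and that $\dim W=4n+b$. Let
$\Delta_W\in H^*(W\times W;\Z)$ be dual to the diagonal. For a continuous map
$f\colon E\to W$ define
$$
D(f)=\big\langle (f\times f)^*\Delta_W,[E\times_BE]\big\rangle
-\big\langle f^*c(TW)\,c(T^vE)^{-1},[E]\big\rangle ,
$$
where $c$ is the total Chern class. This integer depends only on the homotopy
class of $f$.

\begin{theorem}\label{T:critical}
Let $B$ be closed and oriented of dimension $b\ge2$, and let $W$ be simply
connected of dimension $4n+b$. Suppose that $f^*[\om_W]$ restricts to $[\om]$ on
a fiber. Then $f$ is homotopic to a configuration map if and only if $D(f)=0$.
\end{theorem}

The proof is in Section \ref{SS:critical}. For $W=\cp^{2n+k}$ the homotopy class
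of $f$ is given by an arbitrary class $\xi=f^*h\in H^2(E;\Z)$. Since
$\Delta_W=\sum h^i\times h^{2n+k-i}$, we obtain
\begin{equation}\label{E:D}
D(f)=\sum_{i+j=k}\big\langle\chi_i\chi_j,[B]\big\rangle
-\big\langle(1+\xi)^{2n+k+1}c(T^vE)^{-1},[E]\big\rangle .
\end{equation}
Here $\chi_i=\pi_!(\xi^{n+i})$ are the characteristic classes of configurations
from \cite[Section 6]{GK}.

\subsection{Arbitrary periods}
Fix rationally independent positive numbers $a_1,\dots,a_r$ and let
$\Lambda=\Z a_1\oplus\dots\oplus\Z a_r\subset\R$. For
$\mathbf N=(N_1,\dots,N_r)$ put
$$W_{\mathbf N}=\prod_{i=1}^r(\cp^{N_i},a_i\om_{N_i}),\qquad
h_\Lambda=\sum a_ih_i\in H^2(W_{\mathbf N};\Lambda),$$
where $h_i$ is the generator coming from the $i$-th factor. The periods of any
$\om$ lie in some such $\Lambda$, and then $[\om]$ has a lift
$\tau\in H^2(M;\Lambda)$. Since $\Lambda\cong\Z^r$, the class $\tau$ defines a
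principal $U(1)^r$-bundle $L_\tau\to M$. Let $\C G_\tau$ be the group of its
automorphisms that cover symplectomorphisms. For $\Lambda=\Z$ this is the group
considered in \cite{GK}.

A class $\C T\in H^2(E;\Lambda)$ {\em extends} $\tau$ if its pull-back by some
symplectomorphism from $M$ onto a fiber is $\tau$. A closed connection form is
{\em compatible with} $\tau$ if its class has a lift to $H^2(E;\Lambda)$ that
extends $\tau$. A configuration map $f\colon E\to W_{\mathbf N}$ is compatible
with $\tau$ if $f^*h_\Lambda$ extends $\tau$.

\begin{theorem}\label{T:main}
Suppose that $\mathbf N$ satisfies \eqref{E:range}. Then these properties of $E$
are equivalent:
\begin{enumerate}
\item $E$ has a closed connection form compatible with $\tau$;
\item $E$ has a configuration map to $W_{\mathbf N}$ compatible with $\tau$;
\item $E$ is associated to a principal $\C G_\tau$-bundle.
\end{enumerate}
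Moreover, every class $\C T$ that extends $\tau$ equals $f^*h_\Lambda$ for some
configuration map $f\colon E\to W_{\mathbf N}$.
\end{theorem}

\begin{proof}
We start with the last statement. Write $\C T=\sum a_i\xi_i$ with
$\xi_i\in H^2(E;\Z)$. As $\dim E\le 2N_i+1$, the class $\xi_i$ is induced by a
map to $\cp^{N_i}$. The product of these maps satisfies the assumptions of
Corollary \ref{C:any}, because $\dim W_{\mathbf N}\ge4n+2k+2>4n+b$.

\smallskip\noindent
{\bf (1)$\Rightarrow$(3).} Let $\C L\to E$ be the $U(1)^r$-bundle defined by a
class extending $\tau$. For $p\in B$ let $\C P_p$ be the set of bundle maps
$L_\tau\to\C L|_{E_p}$ that cover a symplectomorphism $M\to E_p$. Over a ball in
$B$, both $E$ and $\C L$ are products with the ball. As $B$ is connected, the
sets $\C P_p$ are nonempty and form a principal $\C G_\tau$-bundle $\C P$ with
$\C P\times_{\C G_\tau}M=E$.

\smallskip\noindent
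{\bf (3)$\Rightarrow$(2).} Given $\C P$, the class of the $U(1)^r$-bundle
$\C P\times_{\C G_\tau}L_\tau\to E$ extends $\tau$. Apply the last statement.

\smallskip\noindent
{\bf (2)$\Rightarrow$(1).} Pull back the symplectic form of $W_{\mathbf N}$.
\end{proof}

\begin{theorem}\label{T:sharp}
For every $a_1,\dots,a_r$ as above, every $n\ge1$ and every $b\ge0$ there is a
fibration over a closed oriented $b$-manifold, with $2n$-dimensional fiber, that
has the properties of Theorem \ref{T:main} and is a
$W_{\mathbf N}$-configuration only if \eqref{E:range} holds.
\end{theorem}

No compatibility is required of the configuration here. The proof is in
Section \ref{SS:sharp}.

\begin{corollary}
Let $B$ be compact, let $r$ be the rank of the period group of $\om$, and let
$\mathbf N$ satisfy \eqref{E:range}. Then $E$ has a closed connection form if
and only if it is a $W_{\mathbf N}$-configuration for some weights
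$a_1,\dots,a_r$.
\end{corollary}

\begin{proof}
Let $\Omega$ be a closed connection form. Compose
$[\Omega]\colon H_2(E;\Z)\to\R$ with a $\Q$-linear projection of $\R$ onto the
rational span of the periods of $\om$. The image is a finitely generated group
$\Lambda$ of rank $r$. The composition is induced by a class
$\C T\in H^2(E;\Lambda)$, which restricts to a lift of $[\om]$. Apply
Theorem \ref{T:main}. The converse is clear.
\end{proof}

\subsection{The holonomy group}
Now let $\Lambda=\Z$. Let $\C D_\tau$ be the holonomy group of the universal
configuration \cite[Section 2.13]{GK}. It is a subgroup of the symplectomorphisms
that fix $\tau$. Suppose that the structure group of $E$ reduces to
$\C D_\tau$. By \cite[Theorem 2.18]{GK}, $E$ is an integral configuration if
$H_2(B;\Z)$ has no torsion. Whether a configuration of this kind can fail to be
compatible with $\tau$ is left open in \cite[Remark 2.19]{GK}.

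Let $e(M,\tau)$ be the greatest common divisor of the numbers
$(j+1)\langle\tau^jc_I,[M]\rangle$, where $j\ge0$ and $c_I$ is a monomial in the
Chern classes of $M$. It divides the Euler characteristic of $M$ and the
positive number $(n+1)\int_M\om^n$.

\begin{theorem}\label{T:hol}
Let $B$ be compact and let the structure group of $E$ reduce to $\C D_\tau$.
\begin{enumerate}
\item If the order of the torsion of $H_2(B;\Z)$ is prime to $e(M,\tau)$, then
$E$ has a configuration map to $\cp^{2n+k+1}$ compatible with $\tau$.
\item There is such a fibration over $\rp^2\times\rp^2$ that is an integral
configuration but has no configuration map compatible with $\tau$.
\end{enumerate}
\end{theorem}

So compatibility is automatic under the assumption made in \cite{GK}, and it
can fail without that assumption. The proof is in Section \ref{S:hol}.

\section{The topology of spaces of symplectic embeddings}\label{S:top}

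\subsection{The h-principle}
We use the following result, on which \cite[Theorem 3.2]{GK} also relies.

\begin{theorem}[Gromov {\cite[Section 3.4.2]{Gr}}, see {\cite[16.4.3]{EM}}]
\label{T:gromov}
Let $\dim W\ge\dim M+4$. The differential is a weak homotopy equivalence from
the space of immersions $f\colon M\to W$ with $f^*\om_W=\om$ to the space of
bundle maps $TM\to TW$ that pull $\om_W$ back to $\om$ and cover a map in
$\Map_\om(M,W)$.
\end{theorem}

To allow arbitrary small perturbations, we replace the equation $f^*\om_W=\om$
by an open condition.

\begin{definition}
A smooth map $f\colon E\to W$ is {\em admissible} if, on every fiber,
$f^*\om_W-\om$ is exact and $\om_t=(1-t)\om+tf^*\om_W$ is nondegenerate for all
$t\in[0,1]$. Let $\C A$ be the space of admissible maps $M\to W$, and
$\C A_0\subset\C A$ the subspace of embeddings.
\end{definition}

Admissible maps immerse the fibers. Both $\C A$ and $\C A_0$ are open in the
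$C^1$-topology, so continuous families in them can be approximated by smooth
ones.

\begin{lemma}\label{L:moser}
For an admissible map $f\colon E\to W$ there is an isotopy $\psi_t$ of $E$,
preserving each fiber, such that all maps $f\circ\psi_t$ are admissible and
$f\circ\psi_1$ is symplectic on the fibers. Moreover, $\C A$ deformation
retracts onto the space of symplectic immersions, and $\C A_0$ onto
$\Symp(M,W)$, by the same homotopy.
\end{lemma}

\begin{proof}
Fix a smooth family of metrics on the fibers, and let $\alpha$ be the fiberwise
coexact primitive of $f^*\om_W-\om$. Moser's equation
$\iota_{Y_t}\om_t=-\alpha$ gives an isotopy with $\psi_t^*\om_t=\om$. The segment
from $\om$ to $(f\circ\psi_t)^*\om_W$ is the pull-back by $\psi_t$ of the segment
from $\om_t$ to $\om_1$, so $f\circ\psi_t$ is admissible. The isotopy depends
continuously on $f$ and is the identity where $f$ is already symplectic.
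\end{proof}

\begin{lemma}\label{L:imm}
If $q\ge2$ then the inclusion $\C A\to\Map_\om(M,W)$ is $(q+1)$-connected.
\end{lemma}

\begin{proof}
Let $\dim W=2N$. By Lemma \ref{L:moser} and Theorem \ref{T:gromov}, the homotopy
fiber is the space of sections of a bundle over $M$ whose fiber is equivalent to
$U(N)/U(N-n)$. This Stiefel manifold is $(2N-2n)$-connected. Hence the space of
sections is $(2N-4n)$-connected.
\end{proof}

\subsection{Double points}\label{SS:double}
Let $B$ be compact, and let $f\colon E\to W$ be an admissible map that embeds the
fibers over $\partial B$. Let $E^{(2)}$ be the complement of the diagonal in
$E\times_BE$. A {\em double point} of $f$ is a pair $(x,y)\in E^{(2)}$ with
$f(x)=f(y)$. The double points form a compact set, since $f$ immerses the
fibers.

By the multijet transversality theorem, a small perturbation away from
$\partial B$ makes $f\times f\colon E^{(2)}\to W\times W$ transverse to the
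diagonal. The double points then form a manifold of dimension $b-q$.

Let $b=q\ge2$. We call $f$ {\em generic} if this transversality holds and each
fiber contains at most one double point, up to order. The second condition is
also achieved by transversality. Indeed, triples and quadruples of points in one
fiber depend on at most $q+8n$ parameters, while two coincidences impose
$2q+8n$ conditions.

If $B$ is oriented then each double point has a sign. The pairs $(x,y)$ and
$(y,x)$ have the same sign, because $\dim M$ and $\dim W$ are even. Let $\#f$ be
the sum of the signs of the unordered double points. It is invariant under
admissible homotopies that remain embeddings over $\partial B$, because the
double points of a transverse homotopy form a compact oriented cobordism.

\subsection{Proof of Theorem \ref{T:conn}(1)}\label{SS:conn1}
A map $(D^j,\partial D^j)\to(\C A,\C A_0)$ is, after smoothing, an admissible map
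on $D^j\times M$. For $j<q$ a small perturbation has no double points. Hence
$(\C A,\C A_0)$ is $(q-1)$-connected, and Lemmas \ref{L:moser} and \ref{L:imm}
finish the proof.\qed

\section{The geometry of double points}\label{S:geo}

\subsection{Pushing a sheet}
For $f\colon E\to W$ write $\hat f=(\pi,f)\colon E\to B\times W$. A compactly
supported function $H$ on $B\times W$ has a vertical Hamiltonian field $X$,
defined by $\iota_X\om_W=d^vH$, where $d^v$ is the differential along $W$. Let
$\Phi^s$ be its flow. For a function $\phi$ on $E$ define $f^\phi$ by
$$\hat f^\phi(x)=\Phi^{\phi(x)}\hat f(x).$$

\begin{lemma}\label{L:push}
Suppose that $H\circ\hat f$ vanishes on an open set $U$ and that
$\supp\phi\subset U$. Then $f^\phi$ and $f$ induce the same form on every fiber.
In particular, if $f$ is admissible then $f^{\lambda\phi}$, $0\le\lambda\le1$, is
an admissible homotopy.
\end{lemma}

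\begin{proof}
On a fiber, the map $(x,s)\mapsto\Phi^s\hat f(x)$ pulls $\om_W$ back to
$f^*\om_W+ds\wedge d(H\circ\hat f)$. The second term vanishes on $U\times\R$.
Restrict to the graph of $\phi$.
\end{proof}

There is no restriction on the size of $\phi$ or of its derivatives. This is
what makes a symplectic Whitney move possible.

\begin{proposition}\label{P:whitney}
Let $W$ be simply connected and let $B$ be compact and oriented of dimension
$q\ge2$. Let $f\colon E\to W$ be a generic admissible map that embeds the fibers
over $\partial B$. If $\#f=0$ then there is an admissible homotopy, constant
over $\partial B$, from $f$ to a map that embeds every fiber.
\end{proposition}

\begin{proof}
It suffices to remove two double points $(x_0,y_0)$ and $(x_1,y_1)$ of opposite
signs, without creating new ones or changing $f$ near the fibers that contain
the others. Put $\dim W=2N=4n+q$.

\step{Step 1. The corners.}
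Let $j\in\{0,1\}$. By transversality, the subspaces $P_j=df(T^v_{x_j}E)$ and
$Q_j=df(T^v_{y_j}E)$ meet only in zero. As $P_j$ is symplectic and $4n<2N$, some
vector $\om_W$-orthogonal to $P_j$ lies outside $P_j\oplus Q_j$. Choose $H$ near
$\hat f(x_j)$ so that it vanishes on the sheet through $x_j$ and $X$ equals this
vector at $\hat f(x_j)$.

By the implicit function theorem, the solutions $(x,s,y)$ of
$\Phi^s\hat f(x)=\hat f(y)$ near $(x_j,0,y_j)$ form a curve parametrized by $s$.
Its projection to $B$ has nonzero velocity at $s=0$, since otherwise
$X\in P_j\oplus Q_j$. Write these two curves as
$$Z(t)=(x(t),\ell(t),y(t)),$$
with $\ell(t)=t$ for $t$ near $0$ and $\ell(t)=1-t$ for $t$ near $1$.

\step{Step 2. The Whitney disc.}
Since $q\ge2$, the curve $\gamma=\pi\circ x=\pi\circ y$ extends to an embedded
arc in the interior of $B$, defined for $t$ near $[0,1]$, that avoids the
projections of the other double points. Extend $x$ and $y$ to disjoint sections
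over $\gamma$; the complement of the diagonal in $M\times M$ is connected. Extend
$\ell$ so that it is positive on $(0,1)$, and let
$$\Sigma=\{(t,s):0\le t\le1,\ 0\le s\le\ell(t)\}.$$
We choose a map $\sigma$ on a neighbourhood of $\Sigma$, with
$\sigma(t,s)\in\{\gamma(t)\}\times W$, such that:
\begin{enumerate}
\item[(a)] $\sigma(t,0)=\hat f(x(t))$ and $\sigma(t,\ell(t))=\hat f(y(t))$, and
$\sigma(t,s)=\Phi^s\hat f(x(t))$ near the two corners;
\item[(b)] $\partial_s\sigma(t,0)$ is nonzero and $\om_W$-orthogonal to
$df(T^v_{x(t)}E)$, and $\partial_s\sigma(t,\ell(t))\notin df(T^v_{y(t)}E)$;
\item[(c)] $\sigma$ is an embedding, and $\sigma(t,s)\in\hat f(E)$ only if $s=0$
or $s=\ell(t)$.
\end{enumerate}
Near the corners, (b) and (c) follow from Step 1. The vectors allowed in (b)
form connected sets, so $\sigma$ extends to a neighbourhood of $\partial\Sigma$.
It satisfies (c) there, because the fibers over $\gamma((0,1))$ are embedded. It
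extends over $\Sigma$ as $\pi_1(W)=0$. General position in the interior now
gives (c), since $3<2N$ and $2+2n<2N$.

\step{Step 3. The Hamiltonian.}
Let $U$ be a small neighbourhood of $x([0,1])$. It is embedded by $\hat f$, and
$\hat f(U)$ meets the image of $\sigma$ only where $s=0$. We extend $H$ from the
corners to a compactly supported function such that, after shrinking $U$ and the
domain of $\sigma$,
\begin{equation}\label{E:H}
H=0\ \text{ on }\hat f(U),\qquad H\circ\sigma=0,\qquad
d^vH=\iota_{\partial_s\sigma}\om_W\ \text{ along }\sigma .
\end{equation}
These conditions hold near the corners, since $\Phi^s$ preserves $H$. They are
preserved by partitions of unity, so it suffices to satisfy them locally.

Near $\sigma(t,0)$ choose coordinates $t_1,\dots,t_q$ on $B$ and fiber
coordinates $w_1,\dots,w_{2N}$ in which
$$\hat f(U)=\{w_{2n+1}=\dots=w_{2N}=0\},\qquad
\sigma(t,s)=(t,0,\dots,0;\,0,\dots,0,s).$$
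The prescribed covector annihilates $\partial_s\sigma$, so it has the form
$\sum_{i<2N}\alpha_i(t,s)\,dw_i$. By (b), $\alpha_i(t,0)=0$ for $i\le2n$. Hence
$$H=\sum_{i<2N}\alpha_i(t_1,w_{2N})\,w_i$$
satisfies \eqref{E:H}. At points of the disc with $s\ne0$ the same formula works,
and the first condition is void. Away from the disc take $H=0$.

It follows from \eqref{E:H} that $\Phi^s\hat f(x(t))=\sigma(t,s)$ on $\Sigma$.

\step{Step 4. Transversality.}
Let $Y=\{(x,s,y)\in U\times\R\times E:\pi(x)=\pi(y)\}$, a manifold of dimension
$2N+1$. Let $\Psi\colon Y\to W\times W$ have as components the $W$-coordinates of
$\Phi^s\hat f(x)$ and $\hat f(y)$. It sends the curve $Z$ to the diagonal. The
difference of the two components of $d\Psi$ therefore defines linear maps
$$A_t\colon T_{Z(t)}Y/\R Z'(t)\to T_{f(y(t))}W$$
between spaces of dimension $2N$. We orient these spaces continuously in $t$.
Our aim is to make every $A_t$ invertible.

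Near its intersections with $Z$, the hypersurface $\{s=0\}$ is an open part of
$E^{(2)}$ on which $\Psi=f\times f$. Thus $A_0$ and $A_1$ are invertible. The
curve $Z$ crosses this hypersurface in opposite directions at $t=0$ and $t=1$,
and the two double points have opposite signs. Hence $\det A_0$ and $\det A_1$
have the same sign.

The domain of $A_t$ contains $V_t=T^v_{x(t)}E\oplus\R\oplus T^v_{y(t)}E$, and the
quotient is the normal space of $\gamma$. The map $A_t$ is injective on
$T^v_{x(t)}E\oplus\R$, because $X$ is not tangent to $\hat f(U)$ at
$\hat f(x(t))$ and is invariant under its own flow. Injectivity on $V_t$ is then
the injectivity of a linear map $\R^{2n}\to\R^{2N-2n-1}$ induced by $df$ at
$y(t)$. The noninjective maps have codimension $q\ge2$. So a $C^1$-small
perturbation of $f$ near $y([\delta,1-\delta])$, for some small $\delta>0$, which
fixes the values $f(y(t))$, makes $A_t$ injective on $V_t$ for all $t$. By (b), it
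preserves (c).

It remains to adjust the induced maps
$\bar A_t\colon\R^{q-1}\to T_{f(y(t))}W/A_t(V_t)$. Near the arc $y$ choose
coordinates $(t_1,t';z)$ on $E$, where $t'=(t_2,\dots,t_q)$ and $z$ is a fiber
coordinate, with $y(t)=(t,0;0)$. Trivialize $f^*TW$ there. Using an exponential
map, add to $f$ the field
$$\rho(|z|)\,\rho(|t'|/\varepsilon)\sum_{i=2}^q t_i\,v_i(t_1).$$
Here $\rho$ is a cut-off function equal to $1$ near $0$, and the $v_i$ are
arbitrary vector functions with compact support in $(0,1)$. This does not change
$f$ over $\gamma$. It changes $A_t$ by $-v_i(t)$ in the direction
$\partial/\partial t_i$. So $\bar A_t$ can be replaced by any path of linear maps
that agrees with it near the ends. The determinants at the ends have the same
sign and $q-1\ge1$, so we can choose a path of invertible maps.

The fiberwise $C^1$-size of the last change is $O(\varepsilon)$. Both changes in
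this step are supported away from $U$ and in fibers that are embedded. For small
$\varepsilon$ they are therefore admissible homotopies that create no double
points. Now $\Psi$ is transverse to the diagonal along $Z$.

\step{Step 5. The push.}
Let $F(x,s)=\Phi^s\hat f(x)$ for $(x,s)\in U\times\R$, and let
$K=\{(x(t),s):(t,s)\in\Sigma\}$. The map $F$ is an immersion along $K$ and is
injective on $K$. Hence it is injective near $K$.

By (c), the solutions of $F(x,s)=\hat f(y)$ with $(x,s)\in K$ are the points
$(x(t),0,x(t))$ and $Z(t)$ with $0\le t\le 1$. Since $E$ is compact, every
solution with $(x,s)$ close to $K$ is close to one of these. Near a point of the
first kind we have $\hat f(y)=F(y,0)$, so $s=0$ and $y=x$. Near a point of the
second kind, the solutions lie on $Z$ by Step 4. Thus $K$ has a neighbourhood
$\C O$ in $U\times[0,\infty)$ on which $F$ is injective and
\begin{equation}\label{E:only}
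F(x,s)=\hat f(y),\ y\ne x\quad\Longrightarrow\quad
(x,s,y)=Z(t)\ \text{ for some }t\in[0,1].
\end{equation}

Choose $\phi\ge0$ with $\phi(x(t))$ slightly larger than $\ell(t)$ for all
$t\in[0,1]$. Choose its support so close to $x([0,1])$ that it avoids the fibers
of the other double points and $(x,\phi(x))\in\C O$ for $x\in\supp\phi$. By
Lemma \ref{L:push}, $f^\phi$ is admissibly homotopic to $f$. It has no double
point with both entries in $\supp\phi$, because $F$ is injective on $\C O$. It
has none with exactly one entry there, by \eqref{E:only} and the inequality
$\phi(x(t))>\ell(t)$. So its double points are those of $f$, except for the two
chosen ones.
\end{proof}

\subsection{Proof of Theorem \ref{T:conn}(2)}\label{SS:conn2}
By Lemmas \ref{L:moser} and \ref{L:imm}, the group in question is
$\pi_q(\C A,\C A_0,f_0)$. By Section \ref{SS:double}, the count $\#$ is a
homomorphism from this group to $\Z$. If $W$ is simply connected, it is
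injective by Proposition \ref{P:whitney} with $B=D^q$.

For surjectivity, take distinct points $x,y\in M$ and a small disc $U$ around $x$
with $y\notin\overline U$. Join $f_0(x)$ to $f_0(y)$ by an embedded arc,
parametrized by $[0,1]$, that leaves $f_0(U)$ in an $\om_W$-orthogonal direction
and does not return to it. As in Step 3, without parameters, this arc is an orbit
of a Hamiltonian that vanishes on $f_0(U)$, after shrinking $U$.
Lemma \ref{L:push} with $\phi(x)=1$ gives a path in $\C A$ from $f_0$ to a map
$f_1$ with $f_1(x)=f_1(y)$.

As $4n<\dim W$, a small perturbation fixing the values at $x$ and $y$ makes
$df_1(T_xM)$ and $df_1(T_yM)$ independent and removes all other double points.
Complete their sum to $T_{f_1(x)}W$ by vectors $v_1,\dots,v_q$. Translate $f_1$
near $x$ by $\sum t_iv_i$, using a chart and a cut-off function. For $t$ in a
small disc $D^q$ we get a family with exactly one unordered double point, which
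is transverse. Its boundary lies in $\C A_0$, and in the component of $f_0$,
because $(\C A,\C A_0)$ is $1$-connected. It thus gives an element with
$\#=\pm1$.\qed

\section{Characteristic numbers of configurations}\label{S:char}

\subsection{Proof of Theorem \ref{T:critical}}\label{SS:critical}
We first record the classical double point formula in the form we need.

\begin{lemma}\label{L:formula}
Let $B$ be closed and oriented with $b=q\ge0$. Then $D(f)=0$ for every
configuration map $f$. If $q\ge2$ and $f$ is generic and admissible, then
$D(f)=2\,\#f$.
\end{lemma}

\begin{proof}
The first term of $D(f)$ is the intersection number of
$f\times f\colon E\times_BE\to W\times W$ with the diagonal. The preimage of the
diagonal consists of the ordered double points and of the diagonal copy of $E$.
Along the latter the intersection is clean, with excess bundle
$\nu=f^*TW/df(T^vE)$ of rank $\dim E$. So it contributes the Euler number of
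$\nu$. By admissibility, $df(T^vE)$ is a symplectic subbundle isomorphic to
$(T^vE,\om)$. Hence $\nu$ is a complex bundle with
$c(\nu)=f^*c(TW)\,c(T^vE)^{-1}$, and its Euler number is the second term of
$D(f)$.
\end{proof}

This proves the necessity in Theorem \ref{T:critical}. Conversely, let $D(f)=0$.
By Lemma \ref{L:imm} and obstruction theory, $f$ is homotopic to an admissible
map, which we may take to be generic. By Lemma \ref{L:formula} its count of
double points is zero. Proposition \ref{P:whitney} deforms it to an admissible
map that embeds all fibers, and Lemma \ref{L:moser} deforms that to a
configuration map.\qed

\subsection{Proof of Theorem \ref{T:sharp}}\label{SS:sharp}
It suffices to treat $b=2k$. For $b=2k+1$ multiply the base and the total space
by a circle.

Let $u$ generate $H^2(\cp^k;\Z)$, and let
$P=\mathbb P(\C O\oplus\C O(1))\to\cp^k$. Put
$$E=P\times\cp^{n-1}\to\cp^k,\qquad M=\cp^1\times\cp^{n-1},$$
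$$\om=d\,(a_1+\dots+a_r)(\om_1\oplus\om_{n-1}),$$
where $d$ is a large odd integer. Let $\eta=\frac12c_1(T^vP)$, and let $\zeta$ be
the hyperplane class of $\cp^{n-1}$. Then $\eta-u/2$ is integral,
$\eta^2=u^2/4$, and $c(T^vE)=(1+2\eta)(1+\zeta)^n$. The class
$d(a_1+\dots+a_r)(\eta-u/2+\zeta)$ lies in $H^2(E;\Lambda)$ and extends a lift
$\tau$ of $[\om]$. So $E$ has the properties of Theorem \ref{T:main}.

The only monomials in $\eta$ and $\zeta$ with a nonzero fiber integral are given
by
\begin{equation}\label{E:mono}
\pi_!(\eta^{2j+1}\zeta^{n-1})=4^{-j}u^{2j}.
\end{equation}
Hence, for $\xi=d(\eta+\zeta)+\lambda u$,
\begin{equation}\label{E:chi}
\pi_!(\xi^{n+i})=\sum_{0\le2j\le i}
\frac{(n+i)!}{(n-1)!\,(2j+1)!\,(i-2j)!\,4^j}\;d^{\,n+2j}\lambda^{i-2j}\,u^i .
\end{equation}

Let $f\colon E\to W_{\mathbf N}$ be any configuration map, and put
$\xi_i=f^*h_i$. The $a_i$ are rationally independent, so each $\xi_i$ equals
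$d(\eta+\zeta)$ on the fiber. Thus $\xi_i=d(\eta+\zeta)+\lambda_iu$. Since
$\xi_i$ is integral and $d$ is odd, $\lambda_i\in\frac12+\Z$. (If $k=0$ then
$u=0$, and we put $\lambda_i=\frac12$.) In particular $\lambda_i\ne0$.

All terms of the sum \eqref{E:chi} for $\pi_!(\xi_i^{n+k})$ have the sign of
$\lambda_i^k$. So $\xi_i^{n+k}\ne0$, and therefore $N_i\ge n+k$.

Suppose that $\sum N_i\le2n+k$. Then $r(n+k)\le2n+k$, which leaves two cases.

\step{Case 1: $r=1$.}
After a linear inclusion we may assume that $N_1=2n+k$. We compute $D(f)$ by
\eqref{E:D}, with $\lambda=\lambda_1$. By \eqref{E:chi}, the first term is
$$\sum_{0\le2j\le k}\alpha_j\,d^{\,2n+2j}\lambda^{k-2j},$$
where the constants $\alpha_j>0$ depend only on $n$, $k$ and $j$. By
\eqref{E:mono}, only the monomials $\eta^{2j+1}\zeta^{n-1}(\lambda u)^{k-2j}$
contribute to the second term. The coefficient of such a monomial is a
polynomial in $d$ of degree at most $n+2j$, independent of $\lambda$. Thus
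$$D(f)=\sum_{0\le2j\le k}\big(\alpha_jd^{\,2n+2j}+O(d^{\,n+2j})\big)
\lambda^{k-2j}.$$
Choose $d$, depending only on $n$ and $k$, so that all the brackets are positive.
As $\lambda\neq0$, we get $D(f)\ne0$. This contradicts Lemma \ref{L:formula}.

\step{Case 2: $r=2$, $k=0$ and $N_1=N_2=n$.}
Here $\xi_1=\xi_2$ and $\langle\xi_1^n,[M]\rangle=nd^n$. Exactly $n+1$ terms of
the diagonal class of $\cp^n\times\cp^n$ contribute, so
$D(f)=(n+1)n^2d^{2n}+O(d^n)$. For large $d$ this again contradicts
Lemma \ref{L:formula}.\qed

\subsection{Examples}\hfill
\begin{enumerate}
\item Let $E$ be a bundle of surfaces of integral area $d$ over a closed oriented
surface. Let $\kappa=c_1(T^vE)$, so that $\kappa^2$ is three times the signature
of $E$. By Theorem \ref{T:main}, an integral class $\xi$ of degree $d$ on the
fiber is always induced by a configuration map to $\cp^4$. By
Theorem \ref{T:critical}, it is induced by one to $\cp^3$ if and only if
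$$(2d-6)\,\xi^2+4\,\xi\cdot\kappa=3\operatorname{sign}(E).$$

\item Let $M$ be any integral symplectic manifold, $E=M\times\cp^k$ and
$\xi=\tau+u$. Formula \eqref{E:D} gives
$$D=\binom{2n+k+1}{k}\Big(\langle\tau^n,[M]\rangle^2
-\big\langle(1+\tau)^{2n+1}c(TM)^{-1},[M]\big\rangle\Big).$$
This is nonzero once $\om$ and $\tau$ are multiplied by a large integer. So,
after rescaling, the last statement of Theorem \ref{T:main} is optimal for every
integral fiber.
\end{enumerate}

\section{The holonomy group and torsion}\label{S:hol}

We use the integral Serre spectral sequence of $E$. Suppose that the structure
group fixes $\tau$. By \cite[Theorem 2.15 and Lemma 5.19]{GK}, it reduces to
$\C D_\tau$ if and only if $d_2\tau=0$ in $H^2(B;H^1(M;\Z))$.

\subsection{Proof of Theorem \ref{T:hol}(1)}
The argument refines the computation of $d_3(\tau^{n+1})$ by K\k{e}dra and McDuff
\cite{KM}, reproduced in \cite[Lemma 5.20]{GK}. For Hamiltonian fibrations,
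Savelyev and Shelukhin \cite[Proposition 2.4]{SS} showed that the obstruction is
a torsion class. We need to control it in $H^3(B;\Z)$ itself, and not only in
the quotient $E_3^{3,0}$.

Let $z\in H^3(B;\Z)$ represent $d_3\tau\in E_3^{3,0}$. The Chern classes of $M$
extend to $E$, so they are permanent cycles. If $\tau^jc_I$ has degree $2n$ then
$\tau^{j+1}c_I=0$, and therefore
$$0=d_3(\tau^{j+1}c_I)=(j+1)\,z\cdot\tau^jc_I\in E_3^{3,2n}.$$
Since $E_2^{1,2n+1}=0$, the group $E_3^{3,2n}$ is a subgroup of
$E_2^{3,2n}=H^3(B;\Z)$. Thus $(j+1)\langle\tau^jc_I,[M]\rangle\,z=0$ in
$H^3(B;\Z)$, and so $e(M,\tau)\,z=0$.

The torsion subgroups of $H^3(B;\Z)$ and $H_2(B;\Z)$ are isomorphic. Hence $z=0$,
and $\tau$ extends to $E$. The last statement of Theorem \ref{T:main} gives the
configuration map.\qed

\subsection{Proof of Theorem \ref{T:hol}(2)}
By Gompf \cite{Go}, the quaternion group $Q_8$ is the fundamental group of a
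closed symplectic four-manifold $Y$. Perturb and rescale its form so that its
class has an integral lift divisible by $2$. Let $M=\widetilde Y/\{\pm1\}$. This
is a covering of $Y$ with group $G=Q_8/\{\pm1\}=(\Z/2)^2$. Let $\om$ and $\tau_0$
be the pull-backs of the form and of the lift.

The torsion of $H^2(M;\Z)$ has a single nonzero element $\theta$. Put
$\tau=\tau_0+\theta$. Write $\tau_0=2\tau_1$. A symplectomorphism fixes $\theta$
and moves $\tau_1$ at most by $\theta$, so it fixes both $\tau_0$ and $\tau$.

Consider
$$E=(S^2\times S^2)\times_GM\to B=\rp^2\times\rp^2 .$$
As $H^1(M;\Z)=0$, we have $d_2\tau=0$, so the structure group reduces to
$\C D_\tau$. The projection $E\to M/G=Y$ shows that $\tau_0$ extends to $E$. By
Theorem \ref{T:main}, $E$ is an integral configuration.

Suppose that $\tau$ extends too. Then $\theta$ extends to a class
$\tilde\theta\in H^2(E;\Z)$. The restriction $H^2(E;\Q)\to H^2(M;\Q)$ is
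injective, since $H^2(B;\Q)=0$ and $H^1(M;\Q)=0$. So $\tilde\theta$ is torsion,
that is, it lies in $\operatorname{Ext}(H_1(E;\Z),\Z)$. Now
$E=(S^2\times S^2\times\widetilde Y)/Q_8$ has fundamental group $Q_8$, and
$\pi_1(M)=\{\pm1\}$ is its commutator subgroup. Hence $H_1(M;\Z)\to H_1(E;\Z)$ is
zero, and $\tilde\theta$ restricts to zero on $M$. This is a contradiction.\qed

\end{document}
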